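\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[Failure of fractal local smoothing]{Failure of fractal local smoothing, and conical averages of almost regular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The fractal local smoothing conjecture of Beltran, Roos and Seeger for the wave equation is shown to be false for every $d \geq 2$ and every $2<p<\frac{2d}{d-1}$. By the local smoothing theorem, these are exactly the exponents for which it fails. The same digit construction gives almost Ahlfors regular measures whose conical averages decay more slowly than the Knapp example predicts, for $d \geq 6$.
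\end{abstract}

\maketitle

\section{Introduction}

There are two classical obstructions to an estimate for the wave equation with respect to a fractal measure: a wave which focuses at a point, and a single wave packet (the Knapp example). A basic question is when these are the only ones. It is shown here that they need not be, even if the measure has the same dimension at all locations and between all pairs of scales.

In $L^2$ the question is one of Fourier decay. Let $\sigma_{\Gamma}$ be the surface measure on the truncated light cone $\Gamma^d = \{(\xi,|\xi|) \in \mathbb{R}^{d+1} : 1 \leq |\xi| \leq 2\}$. Write $\beta(\alpha,\Gamma^d)$ for the supremal $\beta$ such that
\[ \int |\widehat{\mu}(R\xi)|^2 \, d\sigma_{\Gamma}(\xi) \lesssim \|\mu\| R^{-\beta}, \qquad R \geq 1, \]
uniformly over measures on the unit ball with $\mu(B(x,\rho)) \leq \rho^{\alpha}$ for all $x$ and $\rho$. Erdo\u{g}an \cite{erdogan} computed this exponent for $d=2$. In higher dimensions the two classical examples lead to the prediction
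\begin{equation} \label{chl} \beta(\alpha,\Gamma^d) = \min\left\{ \alpha, \frac{\alpha+d-2}{2} \right\}, \qquad 0< \alpha \leq d, \end{equation}
of Cho, Ham and Lee \cite{cho}, who proved it for $d=3$. Lower bounds for $d \geq 4$ are due to Harris \cite{harris} and to Du, Harris and Li \cite{dhl}. For $d \geq 6$, \eqref{chl} is false \cite{harris2,dhl}, because of lattice examples similar to those for the sphere in \cite{iosevich,luca,du}. These examples are very uneven, since a lattice looks zero-dimensional at fine scales and full-dimensional at coarse scales. One might therefore expect the classical examples to be decisive once the behaviour of the fractal at every pair of scales is taken into account.

For sets which are fractal in time only, Beltran, Roos and Seeger \cite{brs} made a precise conjecture of this kind. Let $d \geq 2$, $2 \leq p < \infty$, and
\[ a(p) = (d-1)\left( \frac{p}{2} -1 \right). \]
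For a nonempty set $E \subseteq [1,2]$, let $\sigma_E(p)$ be the infimum of those $\sigma$ for which
\[ \sum_{t \in F} \big\| e^{it\sqrt{-\Delta}} P_j f \big\|_{L^p(\mathbb{R}^d)}^p \lesssim 2^{j\sigma} \|f\|_p^p, \]
uniformly over $j \geq 1$, $f \in L^p(\mathbb{R}^d)$ and $2^{-j}$-separated sets $F \subseteq E$. Here $P_j$ localises to frequencies $|\xi| \sim 2^j$. The Legendre--Assouad function of $E$ is
\[ \nu_E^{\sharp}(a) = \limsup_{\delta \to 0} \frac{ \log \left( \sup_{\delta \leq |I| \leq 1} |I|^{-a} N(E \cap I, \delta) \right) }{\log(1/\delta)}, \]
where $I$ ranges over intervals and $N(\cdot,\delta)$ is the covering number. The \emph{fractal local smoothing conjecture} states that, for every $E$,
\begin{equation} \label{brs} \sigma_E(p) \leq \nu_E^{\sharp}(a(p)). \end{equation}
In \cite{brs} the reverse inequality is obtained from focusing examples, and the conjectured estimate is proved for radial $f$; see \cite{schippa} for recent related work. The case $E=[1,2]$ is Sogge's local smoothing conjecture, proved for $d=2$ by Guth, Wang and Zhang \cite{gwz} and recently for all $d$ in \cite{openai} (see also \cite{wang}).

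The main result of this work (Theorem \ref{main}) is that
\begin{equation} \label{iff} \text{\eqref{brs} holds for every $E$} \quad \Longleftrightarrow \quad p = 2 \ \text{ or } \ p \geq \frac{2d}{d-1}. \end{equation}
The positive half is a quick consequence of local smoothing. The counterexamples are new, and do not depend on that theorem. For each $0<\gamma<1$ a compact set $E$ of Hausdorff dimension $\gamma$ is constructed with $\nu_E^{\sharp}(a) = \max\{\gamma,a\}$. This is the same function as for an Ahlfors $\gamma$-regular set, so \eqref{brs} predicts $\sigma_E(p) = \gamma$ whenever $a(p) \leq \gamma$. Instead,
\begin{equation} \label{twosided} \gamma + \frac{1-\gamma}{4}\, a(p) \leq \sigma_E(p) \leq \gamma + (1-\gamma)\, a(p), \qquad 2 \leq p \leq \frac{2d}{d-1}. \end{equation}
The upper bound holds for every set of upper Minkowski dimension $\gamma$. Thus, up to a factor of 4 in the excess over $\gamma$, the Legendre--Assouad function may give no information beyond the Minkowski dimension. Counterexamples can also be found inside Ahlfors regular sets of any dimension greater than $\gamma$.

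The construction applies to conical averages as well (Theorem \ref{cone}). For $\frac{d+1}{2} < \alpha < d+1$ it gives a measure with $\mu(B(x,\rho)) = \rho^{\alpha+o(1)}$ uniformly on its support, whose conical averages decay with exponent at most
\begin{equation} \label{conebound} 1 + \frac{\alpha(d-1)}{d+1}. \end{equation}
This exponent was previously known only from the uneven lattice examples. It is smaller than the right side of \eqref{chl} when $d \geq 6$ and $\frac{d+1}{2} < \alpha < d- \frac{4}{d-3}$.

These results fall short of determining $\beta(\alpha,\Gamma^d)$, and no new bound for it over general measures is obtained. They also leave open the exact value of $\sigma_E(p)$ in \eqref{twosided}, and whether \eqref{brs} holds for sets which are Ahlfors regular with a fixed constant.

The starting point of the proof is that local smoothing on $E$ forces a Marstrand-type theorem for projections with slopes in $E$. This follows from the random wave packet argument which deduces Kakeya estimates from local smoothing \cite{wolff}. Arithmetic sets of slopes violate such theorems, as in the examples of Kaufman and Mattila \cite{kaufmanmattila}, but their concentration at some scales is detected by $\nu_E^{\sharp}$. Here an arithmetic progression is repeated along the binary expansion, with a period which tends slowly to infinity. This hides the progression from $\nu_E^{\sharp}$, while the carries in a product of two expansions remain negligible. Almost regular counterexamples in projection theory were found earlier by Orponen and Ren \cite{orponenren}, and are the closest precedent for Section \ref{digits}.

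\subsection{Notation}

The Fourier transform is $\widehat{\mu}(\xi) = \int e^{-2\pi i \langle x, \xi \rangle} \, d\mu(x)$, so that $e^{it\sqrt{-\Delta}}$ has multiplier $e^{2\pi i t |\xi|}$. The operator $P_j$ has multiplier $\varphi(2^{-j}|\xi|)$, where $\varphi$ is smooth, supported in $(1/4,4)$ and equal to 1 on $[1/2,2]$. The symbol $|U|$ denotes cardinality for a finite set and Lebesgue measure otherwise, and $\mathcal{N}_{\delta}(U)$ is the $\delta$-neighbourhood of $U$. Implicit constants and $o(1)$ terms may depend on fixed parameters such as $d$, $p$ and the dimensions involved.

\section{Digit sets}
\label{digits}

Let $n_i = (i!)^3$. For an integer $j \geq 2$, let $i$ be the index with $n_{i-1} < j \leq n_i$, and let $h(j) \in \{1, \dotsc, i^3\}$ be congruent to $j$ modulo $i^3$. For $\lambda, \kappa \in (0,1]$ define
\[ S_{\lambda} = \left\{ j \geq 2 : h(j) \leq \lceil \lambda i^3 \rceil \right\}, \qquad B_{\kappa} = \left\{ j \geq 2 : \lfloor \kappa j \rfloor > \lfloor \kappa (j-1) \rfloor \right\}. \]
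Given a set $S$ of integers $j \geq 2$, let
\[ C(S) = \Big\{ \sum_{j \in S} e_j 2^{-j} : e_j \in \{0,1\} \Big\} \subseteq [0,1/2]. \]
Let $\mu_S$ be the law of this sum when the $e_j$ are independent and
\[ \mathbb{P}(e_j=0) = \frac{1}{2} + \frac{1}{2(j+1)}. \]
The small bias is only needed in Section \ref{averages}, where it prevents $\widehat{\mu_S}$ from vanishing. Since $|B_{\kappa} \cap (u,v]| = \kappa(v-u) + O(1)$, the set $C(B_{\kappa})$ is Ahlfors $\kappa$-regular. Note that $S_1 = B_1$ consists of all $j \geq 2$.

\begin{lemma} \label{regular} Let $S = S_{\lambda} \cap B_{\kappa}$ and $\gamma = \lambda \kappa$. Then, as $v \to \infty$,
\begin{equation} \label{count} |S \cap (u,v]| = \gamma(v-u) + o(v), \quad \text{uniformly in $0 \leq u \leq v$.} \end{equation}
Moreover $\mu_S(B(x,\rho)) = \rho^{\gamma+o(1)}$ as $\rho \to 0$, uniformly in $x \in C(S)$. Every translate $E$ of $C(S)$ has Hausdorff dimension $\gamma$, and $\nu_E^{\sharp}(a) = \max\{\gamma,a\}$ for $a \geq 0$.
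\end{lemma}

\begin{proof} A complete period $(li^3,(l+1)i^3]$ inside $(n_{i-1},n_i]$ contains $\gamma i^3 + O(1)$ elements of $S$. Suppose that $n_{i-1} < v \leq n_i$. The number of periods meeting $[2,v]$ is $o(v)$, since their lengths tend to infinity. The incomplete periods in $(u,v]$ have total length $O(i^4) = o(v)$. This proves \eqref{count}.

A cylinder of generation $v$ is obtained by fixing the digits $e_j$ with $j \leq v$. It lies in an interval $[z,z+2^{-v}]$ with $z \in 2^{-v}\mathbb{Z}$, and different cylinders have different $z$. Its probability is $2^{-|S \cap (0,v]|}$ times a factor between
\[ \prod_{j=2}^v \left(1 - \frac{1}{j+1}\right) = \frac{2}{v+1} \quad \text{and} \quad \prod_{j=2}^v \left(1 + \frac{1}{j+1}\right) = \frac{v+2}{3}. \]
An interval of length $2^{-v}$ meets at most three such cylinders. The estimate for $\mu_S$ now follows from \eqref{count}, and it implies that the Hausdorff and Minkowski dimensions equal $\gamma$.

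If $|I| \sim 2^{-u}$ with $0 \leq u \leq v$, then
\[ |I|^{-a} N(C(S) \cap I, 2^{-v}) \lesssim 2^{au + |S \cap (u,v]|} \leq 2^{v\max\{\gamma,a\} + o(v)}. \]
Intervals of length 1 and of length $2^{-v}$ show that this bound is attained up to $2^{o(v)}$.
\end{proof}

For the rest of the paper $i$ is a large integer, $o(1)$ refers to $i \to \infty$ unless stated otherwise, and
\[ M = i^3, \quad Q = 2^M, \quad r = n_{i-1}, \quad m = n_i = rM, \quad \delta = 2^{-m} = Q^{-r}. \]
Since $\log m \lesssim i \log i$, these parameters satisfy
\begin{equation} \label{scales} M \leq r, \qquad M = o(m), \qquad r(\log m)^2 = o(m). \end{equation}
For an integer $0 \leq b \leq M$ and $L \geq 1$, define
\begin{align*} A_b &= \Big\{ 2^{-b} \sum_{l=1}^{r-1} c_l Q^{-l} : c_l \in \mathbb{Z}, \ 0 \leq c_l < 2^b \Big\}, \\
D_b(L) &= \Big\{ \text{finite sums } 2^{-b} \sum_{l \geq 0} c_l Q^{-l} : c_l \in \mathbb{Z}, \ 0 \leq c_l \leq L2^b \Big\}. \end{align*}
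The set $A_b$ consists of the numbers whose nonzero binary digits lie in the positions $lM+h$ with $1 \leq l \leq r-1$ and $1 \leq h \leq b$. In particular $A_b \subseteq [0,1/Q)$ and $|A_b| = 2^{b(r-1)}$. Directly from the definitions,
\[ A_b \subseteq D_b(1), \qquad D_b(L) + D_b(L') \subseteq D_b(L+L'), \qquad D_b(L) \subseteq D_{b'}(L) \text{ for } b \leq b'. \]

\begin{lemma} \label{carry} If $b+g \leq M$ then $A_b \cdot A_g \subseteq D_{b+g}(r)$. If $L \leq m^2$ then
\[ N(D_b(L),\delta) \leq 2^{br+o(m)}. \]
\end{lemma}

\begin{proof} When two expansions are multiplied, the coefficient of $2^{-b-g}Q^{-l}$ is a sum of fewer than $r$ nonnegative integers, each less than $2^{b+g}$. This gives the first claim.

For an element of $D_b(L)$, the terms with $l<r$ can be chosen in at most $(2L2^b)^r$ ways, and the other terms contribute at most $2L\delta$. Hence
\[ N(D_b(L),\delta) \lesssim L (2L)^r 2^{br}, \]
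and the second claim follows from \eqref{scales}.
\end{proof}

The next lemma produces a family of lines in the plane. They are disjoint at time 0, but are compressed into a small set at all times in a piece of a translate of $C(S_{\lambda})$. The pair $(x,\theta)$ represents the line $t \mapsto x + (t-\tau)\theta$.

\begin{lemma} \label{lines} Let $0<\lambda<1$. For almost every $\tau \in [1,3/2]$, and all sufficiently large $i$, there is a finite set $\mathcal{L} \subseteq [0,1/Q)^2$ and a set $V \subseteq \mathbb{R}$ such that:
\begin{enumerate}
\item $|\mathcal{L}| \geq \delta^{-1+o(1)}$;
\item the numbers $x-\tau \theta$ are $\delta$-separated as $(x,\theta)$ ranges over $\mathcal{L}$;
\item $x+e\theta \in V$ for all $(x,\theta) \in \mathcal{L}$ and all $e \in C(S_{\lambda} \cap (r,\infty))$;
\item $N(V,\delta) \leq \delta^{-\frac{1+\lambda}{2} - o(1)}$.
\end{enumerate}
\end{lemma}

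\begin{proof} Let $b = \lceil \lambda M \rceil$, $g = \lfloor (M-b)/2 \rfloor$ and $Z = A_{b+g} \times A_g$. Since $M-1 \leq b+2g \leq M$,
\[ |Z| = 2^{(b+2g)(r-1)} = \delta^{-1+o(1)}. \]
The set $\mathcal{L}$ will be a subset of $Z$.

Let $e \in C(S_{\lambda} \cap (r,\infty))$. The positions $j \in S_{\lambda} \cap (r,m]$ have the form $lM+h$ with $1 \leq l \leq r-1$ and $1 \leq h \leq b$. Hence $e = e'+e''$ with $e' \in A_b$ and $0 \leq e'' \leq \delta$. By Lemma \ref{carry}, if $(x,\theta) \in Z$ then
\[ x+e\theta \in V := D_{b+g}(r+1) + [0,\delta]. \]
Since $b+g \leq \frac{1+\lambda}{2}M + 1$, the same lemma gives (4).

It remains to choose $\mathcal{L}$, which is done by Kaufman's proof of Marstrand's theorem \cite{kaufman}. For $1 \leq l \leq r$, an interval of length $2Q^{-l}$ contains at most $3 \cdot 2^{g(r-l)}$ points of $A_g$, and similarly for $A_{b+g}$. A square of side $2Q^{-l}$ therefore contains at most $9Q^{r-l}$ points of $Z$. Together with $|Z| \leq Q^{r-1}$, this gives
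\begin{equation} \label{frostman} |Z \cap B(z,\rho)| \lesssim Q \rho/\delta, \qquad \delta \leq \rho \leq 1. \end{equation}

Write $\pi_{\tau}(x,\theta) = x-\tau\theta$, and let $W_i(\tau)$ be the number of pairs $(z,z') \in Z^2$ with $|\pi_{\tau}(z) - \pi_{\tau}(z')| \leq 2\delta$. If this inequality holds for some $\tau \in [1,3/2]$, and $|z-z'| \geq 10\delta$, then $|\theta-\theta'| \gtrsim |z-z'|$. For any $z$ and $z'$, the set of $\tau \in [1,3/2]$ for which it holds therefore has measure $\lesssim \delta/(\delta+|z-z'|)$. Summing dyadically with \eqref{frostman} gives
\[ \int_1^{3/2} W_i(\tau) \, d\tau \lesssim mQ|Z|. \]
By Chebyshev's inequality and the Borel--Cantelli lemma, almost every $\tau$ satisfies $W_i(\tau) \leq i^2 mQ|Z|$ for all large $i$.

For such $\tau$ and $i$, let $\mathcal{L} \subseteq Z$ be a maximal set satisfying (2). By maximality, $Z$ can be partitioned into $|\mathcal{L}|$ classes, on each of which $\pi_{\tau}$ varies by at most $2\delta$. The Cauchy--Schwarz inequality gives $W_i(\tau) \geq |Z|^2/|\mathcal{L}|$. Hence
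\[ |\mathcal{L}| \geq \frac{|Z|}{i^2mQ} = \delta^{-1+o(1)}, \]
which is (1).
\end{proof}

\section{Local smoothing via compression of light rays}

The following proposition converts a compressed family of light rays into a lower bound for the wave propagator.

\begin{proposition} \label{packets} Let $d \geq 2$, $2 \leq p < \infty$, $j \geq 2$ and $\rho = 2^{-j/2}$. Let $\mathbb{T} \subseteq \mathbb{R}^d \times S^{d-1}$ be a nonempty finite set of pairs $(z,\omega)$ whose first components are $\rho$-separated. Let $\nu$ be a nonzero finite Borel measure on $[1,2]$. Suppose that a bounded set $U$ contains $z+t\omega$ for all $(z,\omega) \in \mathbb{T}$ and $t \in \supp \nu$. Then there is a nonzero Schwartz function $f$ with
\[ \int \big\| e^{it\sqrt{-\Delta}} P_j f \big\|_p^p \, d\nu(t) \gtrsim_{d,p} \|\nu\| \left( \frac{|\mathbb{T}| \rho^d}{|\mathcal{N}_{\rho}(U)|} \right)^{\frac{p}{2}-1} \|f\|_p^p. \]
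\end{proposition}

\begin{proof} Fix a Schwartz function $\phi$ with $\|\phi\|_2=1$ and with $\widehat{\phi}$ supported in the unit ball. For $T = (z,\omega) \in \mathbb{T}$ let
\[ f_T(y) = e^{-2\pi i \rho^{-2} \langle \omega, y \rangle} \phi\left( \frac{y-z}{\rho} \right). \]
The Fourier transform of $f_T$ is supported in $B(-\rho^{-2}\omega, \rho^{-1})$, so $P_jf_T = f_T$. The substitution $\xi = -\rho^{-2}\omega + \rho^{-1}\eta$ gives
\[ \big| e^{it\sqrt{-\Delta}} f_T(y) \big| = \left| \int e^{2\pi i \rho^{-1} \langle y-z-t\omega, \eta \rangle} e^{2\pi i t \psi(\eta)} \widehat{\phi}(\eta) \, d\eta \right|, \]
where
\[ \psi(\eta) = \rho^{-2} \left( |\omega - \rho \eta| - 1 + \rho \langle \omega, \eta \rangle \right). \]
By Taylor's theorem, each derivative of $\psi$ is bounded on the unit ball, uniformly in $\omega$ and $\rho \leq 1/2$. Integration by parts yields
\[ \big| e^{it\sqrt{-\Delta}} f_T(y) \big| \lesssim \left( 1 + \rho^{-1}|y-z-t\omega| \right)^{-d}, \qquad |t| \leq 2. \]
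The square of the left side has integral $\rho^d$, by Plancherel's theorem. There is therefore a constant $C=C(d)$ such that the set $U' = \mathcal{N}_{C\rho}(U)$ satisfies
\[ \int_{U'} \big| e^{it\sqrt{-\Delta}} f_T \big|^2 \geq \frac{\rho^d}{2}, \qquad T \in \mathbb{T}, \quad t \in \supp \nu. \]

Let $f = \sum_T \epsilon_T f_T$ with $\epsilon_T = \pm 1$. Averaging over independent random signs removes the cross terms, so the signs can be chosen to satisfy
\[ \int \int_{U'} \big| e^{it\sqrt{-\Delta}} f(y) \big|^2 \, dy \, d\nu(t) \geq \frac{1}{2} \|\nu\| |\mathbb{T}| \rho^d. \]
By H\"older's inequality on $U' \times [1,2]$,
\[ \int \big\| e^{it\sqrt{-\Delta}} f \big\|_p^p \, d\nu(t) \gtrsim \|\nu\| |U'|^{1-\frac{p}{2}} \left( |\mathbb{T}| \rho^d \right)^{p/2}. \]
Since the points $z$ are $\rho$-separated, $\|f\|_{\infty} \lesssim 1$. Also $\|f\|_1 \lesssim |\mathbb{T}| \rho^d$, and hence $\|f\|_p^p \lesssim |\mathbb{T}|\rho^d$. As $|U'| \lesssim |\mathcal{N}_{\rho}(U)|$, the proposition follows.
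\end{proof}

\begin{theorem} \label{counter} Let $0 < \gamma < \kappa \leq 1$. There is a compact set $E \subseteq [1,2]$ of Hausdorff dimension $\gamma$, contained in an Ahlfors $\kappa$-regular set, such that $\nu_E^{\sharp}(a) = \max\{\gamma,a\}$ for $a \geq 0$, and
\begin{equation} \label{lower} \sigma_E(p) \geq \gamma + \frac{1}{4} \left( 1- \frac{\gamma}{\kappa} \right) a(p), \qquad \text{for all $d \geq 2$ and $2 \leq p < \infty$.} \end{equation}
Moreover, $E$ is the support of a probability measure $\nu$ with $\nu(B(t,\rho)) = \rho^{\gamma+o(1)}$ as $\rho \to 0$, uniformly in $t \in E$, for which the inequality
\begin{equation} \label{strichartz} \big\| e^{it\sqrt{-\Delta}} P_j f \big\|_{L^p(dx \, d\nu(t))} \lesssim 2^{js} \|f\|_p \end{equation}
can hold for all $j$ and $f$ only if $s \geq \frac{d-1}{4} \left(1-\frac{\gamma}{\kappa}\right) \left( \frac{1}{2} - \frac{1}{p} \right)$.
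\end{theorem}

\begin{proof} Let $\lambda = \gamma/\kappa$ and $S = S_{\lambda} \cap B_{\kappa}$. Fix any $\tau \in [1,3/2]$ for which Lemma \ref{lines} holds. Let $E = \tau + C(S)$, and let $\nu$ be the translate of $\mu_S$ by $\tau$. The regularity statements about $E$ and $\nu$ follow from Lemma \ref{regular} and the inclusion $C(S) \subseteq C(B_{\kappa})$.

For large $i$, take $\mathcal{L}$ and $V$ from Lemma \ref{lines}. Let $j = 2m$ and $R = 2^j = \delta^{-2}$. Given $(x_k,\theta_k) \in \mathcal{L}$ for $1 \leq k \leq d-1$, and $w \in \delta\mathbb{Z} \cap [0,1]$, write $x = (x_k)_k$ and $\theta = (\theta_k)_k$, and set
\[ z = (x-\tau\theta, w), \qquad \omega = \left( \theta, \sqrt{1-|\theta|^2} \right). \]
This makes sense for large $i$, because $0 \leq \theta_k < 1/Q$. Let $\mathbb{T}$ be the set of all these pairs. By parts (1) and (2) of Lemma \ref{lines}, the points $z$ are $\delta$-separated and
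\[ |\mathbb{T}| \delta^d \geq \left( \delta |\mathcal{L}| \right)^{d-1} \geq R^{-o(1)}. \]

Let $E_i = \tau + C(S \cap (r,\infty))$, which is a compact subset of $E$. If $t = \tau+e \in E_i$, then by part (3),
\[ z+t\omega = \left( x+e\theta, \ w + t\sqrt{1-|\theta|^2} \right) \in U := V^{d-1} \times [0,3]. \]
Part (4) gives
\[ |\mathcal{N}_{\delta}(U)| \lesssim \left( \delta N(V,\delta) \right)^{d-1} \leq R^{-\frac{(d-1)(1-\lambda)}{4} + o(1)}. \]
By Proposition \ref{packets}, for every nonzero finite measure $\nu'$ on $E_i$ there is a nonzero $f$ with
\begin{equation} \label{gain} \int \big\| e^{it\sqrt{-\Delta}} P_j f \big\|_p^p \, d\nu'(t) \geq \|\nu'\| R^{\frac{1-\lambda}{4} a(p) - o(1)} \|f\|_p^p. \end{equation}

First let $\nu'$ be counting measure on $F = \tau + C(S \cap (r,j])$. This is a $2^{-j}$-separated subset of $E_i$, and $|F| = R^{\gamma+o(1)}$ by \eqref{count} and \eqref{scales}. Letting $i \to \infty$ in \eqref{gain} proves \eqref{lower}.

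Next let $\nu'$ be the restriction of $\nu$ to $E_i$. Each digit vanishes with probability at least $1/2$, so $\|\nu'\| \geq 2^{-r} = R^{-o(1)}$. Then \eqref{gain} shows that \eqref{strichartz} requires $ps \geq \frac{1-\lambda}{4}a(p)$, which is the stated condition.
\end{proof}

The upper bounds use the local smoothing theorem in the following form.

\begin{theorem}[{\cite{gwz} for $d=2$, \cite[Theorem 1.1]{openai} in general}] \label{smoothing} If $d \geq 2$, $\frac{2d}{d-1} \leq p < \infty$ and $\epsilon>0$, then for all $j \geq 1$,
\[ \int_1^2 \big\| e^{it\sqrt{-\Delta}} P_j f \big\|_p^p \, dt \lesssim_{\epsilon} 2^{j(a(p)-1+\epsilon)} \|f\|_p^p. \]
\end{theorem}

\begin{lemma} \label{upper} Let $E \subseteq [1,2]$ be nonempty, with upper Minkowski dimension $\gamma$. Then
\[ \sigma_E(p) \leq \begin{cases} \gamma + (1-\gamma)a(p) & \text{if } 2 \leq p \leq \frac{2d}{d-1}, \\ a(p) & \text{if } \frac{2d}{d-1} \leq p < \infty. \end{cases} \]
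\end{lemma}

\begin{proof} Let $F \subseteq E$ be $2^{-j}$-separated. For $p=2$ the bound follows from Plancherel's theorem and $|F| \lesssim_{\epsilon} 2^{j(\gamma+\epsilon)}$.

Let $p \geq \frac{2d}{d-1}$ and $u(t) = e^{it\sqrt{-\Delta}}P_jf$. Each $t \in F$ lies in an interval $I_t \subseteq [1,2]$ of length $2^{-j}$, and these intervals have bounded overlap. The one-dimensional Sobolev inequality on each $I_t$ gives
\[ \sum_{t \in F} \|u(t)\|_p^p \lesssim 2^j \int_1^2 \left( \|u(t)\|_p^p + \|2^{-j}\partial_t u(t)\|_p^p \right) dt. \]
Since $2^{-j}\partial_t u = e^{it\sqrt{-\Delta}}P_j \widetilde{f}$ with $\|\widetilde{f}\|_p \lesssim \|f\|_p$, Theorem \ref{smoothing} yields $\sigma_E(p) \leq a(p)$.

The remaining case follows by Riesz--Thorin interpolation between $p=2$ and $p = \frac{2d}{d-1}$. This gives a bound for $\sigma_E(p)$ which is affine in $p$, equal to $\gamma$ when $a(p)=0$ and to 1 when $a(p)=1$.
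\end{proof}

Theorem \ref{counter} with $\kappa=1$ and Lemma \ref{upper} prove \eqref{twosided}. They also give the characterisation \eqref{iff}.

\begin{theorem} \label{main} Let $d \geq 2$ and $2 \leq p < \infty$. The inequality $\sigma_E(p) \leq \nu_E^{\sharp}(a(p))$ holds for every nonempty $E \subseteq [1,2]$ if and only if $p=2$ or $p \geq \frac{2d}{d-1}$.
\end{theorem}

\begin{proof} By definition, $\nu_E^{\sharp}(0)$ is the upper Minkowski dimension of $E$. Taking $|I|=\delta$ in the definition shows that $\nu_E^{\sharp}(a) \geq a$. Lemma \ref{upper} therefore gives the inequality for $p=2$ and for $p \geq \frac{2d}{d-1}$.

If $2<p<\frac{2d}{d-1}$ then $0<a(p)<1$. Choose $\gamma$ with $a(p) \leq \gamma<1$, and let $E$ be the set from Theorem \ref{counter} with $\kappa=1$. Then
\[ \sigma_E(p) \geq \gamma + \frac{1-\gamma}{4} a(p) > \gamma = \nu_E^{\sharp}(a(p)). \qedhere \]
\end{proof}

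\section{Conical averages of almost regular measures}
\label{averages}

The Fourier transform of $\mu_{S_{\lambda}}$ is large at frequencies whose digits are complementary to $S_{\lambda}$.

\begin{lemma} \label{fourier} Let $0 < \lambda \leq 1$, $b = \lceil \lambda M \rceil$ and $1 \leq L \leq m^2$. If $w \in D_{M-b}(L)$ and $|\xi - 2^mw| \leq 1$, then
\[ \big| \widehat{\mu_{S_{\lambda}}}(\xi) \big| \geq 2^{-o(m)}, \]
uniformly in $w$ and $\xi$.
\end{lemma}

\begin{proof} By independence, $|\widehat{\mu_{S_{\lambda}}}(\xi)| = \prod_{j \in S_{\lambda}} F_j$, where
\[ F_j^2 = \cos^2(\pi \xi 2^{-j}) + \frac{\sin^2(\pi \xi 2^{-j})}{(j+1)^2}. \]
Hence $F_j \geq \frac{1}{j+1}$ and $F_j \geq |\cos(\pi \xi 2^{-j})|$.

Write $w = 2^{b-M} \sum_l c_l Q^{-l}$, with $0 \leq c_l \leq L2^{M-b}$. A position $j \in S_{\lambda} \cap (r,m]$ has the form $j = kM+h$ with $1 \leq h \leq b$, and
\[ 2^{m-j} w = \sum_{l \geq 0} c_l 2^{b-h} Q^{r-k-l-1}. \]
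The terms with $l \leq r-k-1$ are integers, and the others add up to at most $2L2^{-h}$. It follows that
\[ \dist(\xi 2^{-j}, \mathbb{Z}) \leq 2L2^{-h} + 2^{-j} \leq 3L2^{-h}. \]
The same bound holds for $j = m+h$ with any $h \geq 1$, since $|\xi| \leq 3L2^m$.

Let $H = \lceil \log_2 L \rceil + 4$. Call a position $j \in S_{\lambda}$ exceptional if $j \leq r$, or if $h \leq H$ in the notation above. There are $O(r \log m)$ exceptional positions. All of them are at most $2m$, so their factors have product at least $2^{-O(r(\log m)^2)}$.

The other positions fall into at most $r+1$ groups: one for each $k$, and one for $j>m$. The product of the factors in each group is at least
\[ \prod_{h>H} \cos\left( \frac{3\pi}{16} 2^{H-h} \right) \gtrsim 1. \]
Altogether $|\widehat{\mu_{S_{\lambda}}}(\xi)| \geq 2^{-O(r (\log m)^2)}$, and \eqref{scales} completes the proof.
\end{proof}

\begin{theorem} \label{cone} Let $d \geq 2$ and $\frac{d+1}{2} < \alpha < d+1$. There is a compactly supported probability measure $\mu$ on $\mathbb{R}^{d+1}$ such that $\mu(B(x,\rho)) = \rho^{\alpha+o(1)}$ as $\rho \to 0$, uniformly in $x \in \supp \mu$, and
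\[ \int |\widehat{\mu}(R\xi)|^2 \, d\sigma_{\Gamma}(\xi) \geq R^{-1-\frac{\alpha(d-1)}{d+1} - o(1)} \]
along a sequence $R \to \infty$.
\end{theorem}

\begin{proof} After a rotation, $\Gamma^d$ is the set of $\zeta = (\zeta_1,\zeta',\zeta_{d+1}) \in \mathbb{R} \times \mathbb{R}^{d-1} \times \mathbb{R}$ with
\[ 2\zeta_1\zeta_{d+1} = |\zeta'|^2, \qquad \zeta_1+\zeta_{d+1} > 0, \qquad \sqrt{2} \leq |\zeta| \leq 2\sqrt{2}. \]
Let $\vartheta = 1 - \frac{\alpha}{d+1}$, so that $0<\vartheta<1/2$. In these coordinates define
\[ \mu = \mu_{S_1} \times \left( \mu_{S_{1-\vartheta}} \right)^{d-1} \times \mu_{S_{1-2\vartheta}}. \]
The dimensions of the factors add up to $(d+1)(1-\vartheta) = \alpha$. The estimate for balls therefore follows from Lemma \ref{regular} with $\kappa=1$.

Let $g = \lfloor \vartheta M \rfloor - 1$, and for $\theta \in A_g^{d-1}$ let
\[ \zeta_{\theta} = 2^m \left( 1, \theta, |\theta|^2/2 \right). \]
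Clearly $1 \in D_0(1)$ and $\theta_k \in D_g(1)$, and Lemma \ref{carry} gives $|\theta|^2/2 \in D_{2g+1}(dr)$. By the choice of $g$,
\[ M - \lceil (1-\vartheta)M \rceil \geq g, \qquad M - \lceil (1-2\vartheta)M \rceil \geq 2g+1. \]
Lemma \ref{fourier} thus applies to every factor of $\mu$, and shows that $|\widehat{\mu}| \geq 2^{-o(m)}$ on $B(\zeta_{\theta},1)$. These balls are disjoint, because the coordinates of $2^m\theta$ are multiples of $2^{M-g}$.

Let $R = 2^{m-1}$. The points $\zeta_{\theta}/R$ lie on the cone and have length $2+o(1)$, so each ball $B(\zeta_{\theta}/R, 1/R)$ has $\sigma_{\Gamma}$-measure $\sim R^{-d}$. There are $|A_g|^{d-1} = R^{\vartheta(d-1)-o(1)}$ of these balls. Hence
\[ \int |\widehat{\mu}(R\xi)|^2 \, d\sigma_{\Gamma}(\xi) \geq R^{\vartheta(d-1)-d-o(1)}. \]
Since $d - \vartheta(d-1)$ equals the exponent in \eqref{conebound}, this proves the theorem.
\end{proof}

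\end{document}
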